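\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_n}
\newcommand{\ph}{\varphi}
\newcommand{\Y}{\mathcal Y}
\newcommand{\J}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\Uad}{\mathcal U_{\rm ad}}
\newcommand{\UR}{\mathcal U_R}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1:}\ }

\begin{document}

\title{Optimal control of a tumor growth model\\ with logarithmic potential:\\ a short proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short proof of Signori's first-order optimality condition for a relaxed Cahn--Hilliard model of tumor growth with singular potential, together with all the results on which it rests. The maximum principle bounds the singular term linearly by the supremum norms of the phase variable and of the chemical potential. Inserted in Duhamel's formula, this bound yields existence and strict separation through one Gronwall inequality. The linearized system, the adjoint system and the Fr\'echet differentiability then follow from one elementary lemma. The only results on partial differential equations that we quote concern the scalar linear heat equation. The assumptions on the initial phase are weaker than the original ones.

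\medskip\noindent{\bf Key words:} optimal control, tumor growth, singular potential, separation property, maximum principle, adjoint system.

\medskip\noindent{\bf AMS (MOS) Subject Classification:} 35B50, 35K51, 35Q92, 49J20, 49K20.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a smooth bounded domain with boundary $\Gamma$, let $T>0$, and put $Q:=\Omega\times(0,T)$ and $\Sigma:=\Gamma\times(0,T)$. Problem {\bf (CP)} asks for a minimizer of
\begin{align}
\J(\ph,\sigma,u)={}&\frac{b_1}2\|\ph-\ph_Q\|_{L^2(Q)}^2+\frac{b_2}2\|\ph(T)-\ph_\Omega\|_{L^2(\Omega)}^2
+\frac{b_3}2\|\sigma-\sigma_Q\|_{L^2(Q)}^2\notag\\
&+\frac{b_4}2\|\sigma(T)-\sigma_\Omega\|_{L^2(\Omega)}^2+\frac{b_0}2\|u\|_{L^2(Q)}^2
\end{align}
among the controls in $\Uad:=\{u\in L^\infty(Q):u_*\le u\le u^*\text{ a.e. in }Q\}$, where
\begin{align}
&\alpha\dt\mu+\dt\ph-\Delta\mu=P(\ph)(\sigma-\mu)&&\text{in }Q,\label{s1}\\
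&\mu=\beta\dt\ph-\Delta\ph+F'(\ph)&&\text{in }Q,\label{s2}\\
&\dt\sigma-\Delta\sigma=-P(\ph)(\sigma-\mu)+u&&\text{in }Q,\label{s3}\\
&\dn\mu=\dn\ph=\dn\sigma=0&&\text{on }\Sigma,\label{s4}\\
&\mu(0)=\mu_0,\quad\ph(0)=\ph_0,\quad\sigma(0)=\sigma_0&&\text{in }\Omega.\label{s5}
\end{align}
This is the relaxed form, studied in \cite{CGH}, of the tumor growth model of \cite{HZO}. The unknowns are the tumor fraction $\ph$, the chemical potential $\mu$ and the nutrient $\sigma$. The control $u$ supplies a nutrient or a drug, and $P$ is a proliferation rate. The main example of potential is
\[
F_{\log}(r)=(1+r)\log(1+r)+(1-r)\log(1-r)-kr^2,\qquad |r|<1.
\]

The main theorem of Signori \cite{S} is the necessary optimality condition for {\bf (CP)}, stated below as Theorem~\ref{Tnec}. Its central difficulty is to keep $\ph$ away from the singularities of $F'$. In \cite{S}, existence is taken from \cite{CGH}, and separation comes after seven a priori estimates, one of them on the time derivative of \eqref{s2}. Two continuous dependence arguments, two Faedo--Galerkin schemes with nine estimates in all, and three estimates of a Taylor remainder complete the proof. For related systems with chemotaxis, Sprekels and Tr\"oltzsch \cite{ST} and Colli, Signori and Sprekels \cite{CSS2} later obtained differentiability from the implicit function theorem. They still treat the state system and the linear systems by approximation and successive energy estimates; see also \cite{CSS1} and, for a hyperbolic relaxation, \cite{CRS}.

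Our proof changes the order of the argument. Let $B$ be the monotone, singular part of $F'$. The maximum principle for \eqref{s2} gives
\begin{equation}\label{idea}
\|B(\ph(t))\|_\infty\le c\Bigl(1+\sup_{s\le t}\bigl(\|\mu(s)\|_\infty+\|\ph(s)\|_\infty\bigr)\Bigr).
\end{equation}
In \cite{S} a bound of this kind is the last step, taken when $\mu$ is already known to be bounded. We use it first. It says that, along solutions, the singular term grows at most linearly. Since the principal part of \eqref{s1}--\eqref{s3} is triangular and has an explicit semigroup, Duhamel's formula and Gronwall's lemma then bound $\mu$, $\ph$ and $B(\ph)$ at the same time. Thus one suitably truncated problem already solves the original one. The proof of the optimality condition uses no free energy, no differentiated equation, no Galerkin scheme and no compactness argument.

The separate ingredients are classical. For $P=0$, equations \eqref{s1}--\eqref{s2} form the system of Caginalp \cite{Cag}, who obtained supremum bounds by invariant regions, for the quartic potential and under a restriction on the coefficients. Comparison arguments give separation in \cite{GPS,MZ}. Picard iteration and weakly singular integral inequalities are standard for semilinear equations \cite{Hen}. Our uniqueness proof uses the time integration customary for phase field systems, and the existence of a minimizer and the final duality identity are obtained as in \cite{S}. Our contribution is to close the estimate by means of \eqref{idea} and to reduce the rest of the theory to Lemma~\ref{Lpic}.

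Section~\ref{Sres} contains the assumptions and the statements. Section~\ref{Sstate} treats the state system, and Section~\ref{Scontrol} the control problem.

\section{General assumptions and results}\label{Sres}

We set $Q_t:=\Omega\times(0,t)$ and
\begin{gather*}
H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad W:=\{v\in H^2(\Omega):\dn v=0\text{ on }\Gamma\},\\
X_t:=H^1(0,t;H)\cap C^0([0,t];V)\cap L^2(0,t;W),\qquad \Y:=X_T^3 .
\end{gather*}
The norms of $H$ and $L^p(\Omega)$ are written $\|\cdot\|$ and $\|\cdot\|_p$, and a space and its powers share the same symbol for the norm. The following assumptions hold throughout.
\begin{enumerate}[label={\bf(H\arabic*)},leftmargin=*]
\item $b_0,\dots,b_4\ge0$ and $\alpha,\beta>0$.
\item $\ph_Q,\sigma_Q\in L^2(Q)$, $\ \ph_\Omega,\sigma_\Omega\in V$, and $u_*,u^*\in L^\infty(Q)$ with $u_*\le u^*$.
\item $P\in C^2(\R)$, and $P$ and $P'$ are bounded.
\item $F\in C^3(r_-,r_+)$, where $-\infty\le r_-<0<r_+\le+\infty$, and $F'(r)\to\pm\infty$ as $r\to r_\pm$. Moreover, $F'=B+\pi$, with $B$ nondecreasing on $(r_-,r_+)$ and $\pi$ Lipschitz continuous on~$\R$.
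\item $\mu_0\in V\cap L^\infty(\Omega)$, $\ \ph_0,\sigma_0\in V$, and $r_-<\operatorname{ess\,inf}\ph_0\le\operatorname{ess\,sup}\ph_0<r_+$.
\end{enumerate}
They are implied by those of \cite{S}, which also include $P\ge0$ and $\ph_0\in H^2(\Omega)$. We fix an open set $\UR\supset\Uad$ of $L^2(Q)$ contained in the closed ball of radius $R$ about the origin. Unless otherwise stated, constants depend only on $R$ and on the data, and $c$ may vary between occurrences.

A \emph{strong solution} is a triple $(\mu,\ph,\sigma)\in\Y$ with $r_-<\ph<r_+$ a.e.\ that satisfies \eqref{s1}--\eqref{s5} almost everywhere.

\begin{theorem}[Well-posedness and separation]\label{Tstate}
Let $u\in\UR$.
\begin{enumerate}[label=(\roman*)]
\item There is exactly one strong solution $\cS(u)=(\mu,\ph,\sigma)$, and
$\|\cS(u)\|_\Y+\|\mu\|_{L^\infty(Q)}\le C_1$.
\item There is a compact interval $K\subset(r_-,r_+)$, independent of $u$, with $\ph\in K$ a.e.\ in $Q$. Hence $\ph$, $F^{(i)}(\ph)$ for $i\le3$, and $P^{(j)}(\ph)$ for $j\le2$ are bounded uniformly in $u$.
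\item If $\ph_0\in C^0(\overline\Omega)$, then $\ph\in C^0(\overline Q)$. If $\ph_0\in W$, then
\[
\|\ph\|_{W^{1,\infty}(0,T;H)\cap H^1(0,T;V)\cap L^\infty(0,T;W)}\le C_2 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The last estimate is stated in \cite{S} for $\ph_0\in H^2(\Omega)$. The condition $\dn\ph_0=0$ has to be understood there, because a function in $L^\infty(0,T;W)\cap C^0([0,T];H)$ has its initial value in $W$. We never use (iii), so the other results hold without this condition.
\end{remark}

\begin{theorem}[Continuous dependence]\label{Tlip}
For all $u_1,u_2\in\UR$,
\[
\|\cS(u_1)-\cS(u_2)\|_\Y\le C_3\|u_1-u_2\|_{L^2(Q)} .
\]
\end{theorem}

The norm of $\Y$ dominates every norm in the two continuous dependence theorems of \cite{S}. Next, let $\bar u\in\UR$ and $(\bar\mu,\bar\ph,\bar\sigma)=\cS(\bar u)$. The linearized system in the direction $h\in L^2(Q)$ is
\begin{equation}\label{lin}
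\begin{aligned}
&\alpha\dt\eta+\dt\vartheta-\Delta\eta=P'(\bar\ph)(\bar\sigma-\bar\mu)\vartheta+P(\bar\ph)(\rho-\eta),\\
&\eta=\beta\dt\vartheta-\Delta\vartheta+F''(\bar\ph)\vartheta,\\
&\dt\rho-\Delta\rho=-P'(\bar\ph)(\bar\sigma-\bar\mu)\vartheta-P(\bar\ph)(\rho-\eta)+h,\\
&\eta(0)=\vartheta(0)=\rho(0)=0 .
\end{aligned}
\end{equation}
From now on, the Neumann conditions are expressed by membership in $\Y$.

\begin{theorem}[The linearized system]\label{Tlin}
System \eqref{lin} has exactly one solution in $\Y$, and $\|(\eta,\vartheta,\rho)\|_\Y\le C_4\|h\|_{L^2(Q)}$.
\end{theorem}

\begin{theorem}[Fr\'echet differentiability]\label{Tfre}
The map $\cS:\UR\subset L^2(Q)\to\Y$ is Fr\'echet differentiable, and $D\cS(\bar u)h$ is the solution to \eqref{lin}.
\end{theorem}

\begin{theorem}[Existence of optimal control]\label{Tex}
Problem {\bf (CP)} has a solution.
\end{theorem}

\begin{corollary}\label{Cor}
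Let $\bar u$ be optimal, let $v\in\Uad$, and let $(\eta,\vartheta,\rho)$ solve \eqref{lin} with $h=v-\bar u$. Then
\begin{align}
&b_1\int_Q(\bar\ph-\ph_Q)\vartheta+b_2\int_\Omega(\bar\ph(T)-\ph_\Omega)\vartheta(T)+b_3\int_Q(\bar\sigma-\sigma_Q)\rho\notag\\
&\qquad+b_4\int_\Omega(\bar\sigma(T)-\sigma_\Omega)\rho(T)+b_0\int_Q\bar u(v-\bar u)\ge0 .\label{first}
\end{align}
\end{corollary}

The adjoint system is
\begin{equation}\label{adj}
\begin{aligned}
&q-\alpha\dt p-\Delta p+P(\bar\ph)(p-r)=0,\\
&\beta\dt q-\dt p+\Delta q-F''(\bar\ph)q+P'(\bar\ph)(\bar\sigma-\bar\mu)(r-p)=b_1(\bar\ph-\ph_Q),\\
&-\dt r-\Delta r+P(\bar\ph)(r-p)=b_3(\bar\sigma-\sigma_Q),\\
&\alpha p(T)=0,\quad p(T)-\beta q(T)=b_2(\bar\ph(T)-\ph_\Omega),\quad r(T)=b_4(\bar\sigma(T)-\sigma_\Omega).
\end{aligned}
\end{equation}

\begin{theorem}[The adjoint problem]\label{Tadj}
System \eqref{adj} has exactly one solution $(p,q,r)\in\Y$.
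\end{theorem}

\begin{theorem}[Necessary optimality condition]\label{Tnec}
If $\bar u\in\Uad$ is optimal and $(p,q,r)$ solves \eqref{adj}, then
\begin{equation}\label{nec}
\int_Q(r+b_0\bar u)(v-\bar u)\ge0\qquad\text{for every }v\in\Uad .
\end{equation}
\end{theorem}

We close the section with our tools. Besides the embeddings $V\subset L^6(\Omega)$ and $W\subset C^0(\overline\Omega)$, they are two standard facts on the scalar heat equation with Neumann conditions.

First, for $a>0$, $g\in L^2(Q)$ and $v_0\in V$, the problem $a\dt v-\Delta v=g$, $v(0)=v_0$, has a unique solution $v\in X_T$, and
\begin{equation}\label{heat}
\|v\|_{X_t}^2\le c\Bigl(\|v_0\|_V^2+\int_0^t\|g\|^2\Bigr)\qquad\text{for }0<t\le T,
\end{equation}
with $c$ independent of $t$. If $v_0\in W$ and $g\in H^1(0,T;H)$, then also
\begin{equation}\label{heat2}
\|v\|_{C^1([0,T];H)\cap H^1(0,T;V)\cap C^0([0,T];W)}\le c\bigl(\|v_0\|_W+\|g\|_{H^1(0,T;H)}\bigr).
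\end{equation}
Both estimates follow by expansion in eigenfunctions (see also \cite{LM}). The second is needed only for Theorem~\ref{Tstate}(iii).

Second, for $t$ in any bounded interval $(0,T_0]$, the Neumann heat semigroup satisfies
\begin{equation}\label{semi}
\|e^{t\Delta}v\|_\infty\le\|v\|_\infty,\qquad
\|e^{t\Delta}v\|_\infty\le c\,t^{-3/4}\|v\|,\qquad
\|t\Delta e^{t\Delta}v\|_\infty\le c\|v\|_\infty .
\end{equation}
These are the maximum principle, the smoothing estimate in dimension three, and the dual form of analyticity in $L^1(\Omega)$; see \cite[Chs.~4 and~6]{Ouh} and \cite{CKO}. The third is needed only when $\alpha=\beta$.

\section{State system and continuous dependence results}\label{Sstate}

With $y=(\mu,\ph,\sigma)$, $y_0=(\mu_0,\ph_0,\sigma_0)$ and $e_3=(0,0,1)$, all regarded as columns, the state system becomes
\begin{equation}\label{vec}
A\dt y-\Delta y+G(y)=ue_3,\qquad y(0)=y_0,
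\end{equation}
where
\[
A:=\begin{pmatrix}\alpha&1&0\\0&\beta&0\\0&0&1\end{pmatrix},\qquad
G(y):=\begin{pmatrix}-P(\ph)(\sigma-\mu)\\ B(\ph)+\pi(\ph)-\mu\\ P(\ph)(\sigma-\mu)\end{pmatrix}.
\]
Let $A_*$ be either $A$ or $A^\top$. This matrix is triangular, so we can apply \eqref{heat} to one component after another. Hence, for $g\in L^2(Q)^3$ and $z_0\in V^3$, the problem $A_*\dt z-\Delta z=g$, $z(0)=z_0$, has a unique solution $z\in\Y$, and
\begin{equation}\label{tri}
\|z\|_{X_t}^2\le c\Bigl(\|z_0\|_V^2+\int_0^t\|g\|^2\Bigr)\qquad\text{for }0<t\le T.
\end{equation}

\begin{lemma}\label{Lpic}
Let $\ell\ge0$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $N:C^0([0,T];V^3)\to L^2(Q)^3$ satisfies $\|N(y)(t)-N(z)(t)\|\le\ell\|y(t)-z(t)\|_V$ for all $y,z$ and a.e.\ $t$. Then, for each $z_0\in V^3$, the problem $A_*\dt z-\Delta z=N(z)$, $z(0)=z_0$, has exactly one solution in $\Y$.
\item Suppose that $z\in\Y$, $z(0)=0$, and $\|A_*\dt z-\Delta z\|\le\ell\|z\|_V+k$ a.e.\ in $(0,T)$, where $k\in L^2(0,T)$. Then $\|z\|_\Y\le c_\ell\|k\|_{L^2(0,T)}$.
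\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Phi y\in\Y$ solve the linear problem with source $N(y)$ and initial value $z_0$. By \eqref{tri},
\[
\|(\Phi y-\Phi z)(t)\|_V^2\le c\ell^2\int_0^t\|y-z\|_V^2 .
\]
By induction, $\Phi^n$ has Lipschitz constant at most $((c\ell^2T)^n/n!)^{1/2}$ on $C^0([0,T];V^3)$. This is less than one for large $n$, so $\Phi$ has a unique fixed point.

(b) By \eqref{tri}, $\|z\|_{X_t}^2\le c\|k\|_{L^2(0,T)}^2+c\ell^2\int_0^t\|z\|_{X_s}^2\,ds$, and Gronwall's lemma applies.
\end{proof}

The next two lemmas are the two halves of our a priori estimate. For $y=(\mu,\ph,\sigma)$ we put
\[
[y]:=\|\mu\|_\infty+\|\ph\|_\infty+\|\sigma\| .
\]
The nutrient is measured only in $H$, since it need not be bounded.

\begin{lemma}\label{Lduh}
Let $y\in\Y$ solve $A\dt y-\Delta y=ue_3+g$, with $u\in L^2(Q)$ and $g\in L^5(0,T;H^3)$. Then
\[
[y(t)]\le c\bigl([y(0)]+\|u\|_{L^2(Q)}+\|g\|_{L^5(0,t;H)}\bigr)\qquad\text{for }0\le t\le T.
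\]
\end{lemma}

\begin{proof}
On an eigenspace of $-\Delta$ with eigenvalue $\lambda$, the equation is an ordinary differential system with fundamental matrix $e^{-\lambda tA^{-1}}$. Computing this triangular matrix, we obtain
\begin{equation}\label{duh}
y(t)=E(t)y(0)+\int_0^tE(t-s)\bigl(u(s)e_3+A^{-1}g(s)\bigr)\,ds,
\end{equation}
where we used $A^{-1}e_3=e_3$, and where
\[
E(t)=\begin{pmatrix}e^{t\Delta/\alpha}&E_{12}(t)&0\\0&e^{t\Delta/\beta}&0\\0&0&e^{t\Delta}\end{pmatrix},\qquad
E_{12}(t)=\begin{cases}\dfrac{e^{t\Delta/\alpha}-e^{t\Delta/\beta}}{\alpha-\beta}&\text{if }\alpha\ne\beta,\\[3mm]
-\alpha^{-2}\,t\Delta e^{t\Delta/\alpha}&\text{if }\alpha=\beta.\end{cases}
\]
From \eqref{semi}, and from $\Delta e^{t\Delta}=\Delta e^{t\Delta/2}e^{t\Delta/2}$ when $\alpha=\beta$, we read off
\[
[E(t)z]\le c[z]\qquad\text{and}\qquad[E(t)z]\le c\,t^{-3/4}\|z\|\qquad\text{for }0<t\le T.
\]
Therefore \eqref{duh} gives
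\[
[y(t)]\le c[y(0)]+c\int_0^t\|u(s)\|\,ds+c\int_0^t(t-s)^{-3/4}\|g(s)\|\,ds .
\]
H\"older's inequality concludes the proof, because $\frac34\cdot\frac54<1$.
\end{proof}

\begin{lemma}\label{Lmax}
Let $\gamma:\R\to\R$ be nondecreasing and Lipschitz continuous, and let $\ph\in X_T$ solve $\beta\dt\ph-\Delta\ph+\gamma(\ph)=f$. Then, for $0<t\le T$,
\[
\|\gamma(\ph(t))\|_\infty\le\kappa:=\max\bigl\{\|\gamma(\ph(0))\|_\infty,\ \|f\|_{L^\infty(Q_t)}\bigr\}.
\]
\end{lemma}

\begin{proof}
We show that $\gamma(\ph(t))\le\kappa$; the lower bound is symmetric. If $\gamma\le\kappa$ on $\R$, there is nothing to prove. Otherwise $\{\gamma\le\kappa\}=(-\infty,d]$ for some $d\in\R$, and $\ph(0)\le d$. Testing by $(\ph-d)^+$ gives
\[
\frac\beta2\|(\ph(t)-d)^+\|^2\le\int_{Q_t}\bigl(f-\gamma(\ph)\bigr)(\ph-d)^+\le0,
\]
since $f\le\kappa<\gamma(\ph)$ wherever $\ph>d$. Thus $\ph(t)\le d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tstate}]
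We solve a truncated problem and show that the truncation is inactive.

\step{Truncation}
Let $L>0$, and let $K=[k_-,k_+]\subset(r_-,r_+)$ contain $0$ and the essential range of $\ph_0$. Let $B_K$ be the continuous function that equals $B$ on $K$ and is constant on either side of $K$. It is nondecreasing and Lipschitz continuous. Let $\Pi v:=v/\max\{1,\|v\|_V/L\}$ be the projection of $V$ onto its closed ball of radius $L$. Define
\[
\widetilde G(y):=\bigl(-P(\ph)\Pi(\sigma-\mu),\ B_K(\ph)+\pi(\ph)-\mu,\ P(\ph)\Pi(\sigma-\mu)\bigr).
\]
This map is globally Lipschitz continuous from $V^3$ to $H^3$, because
\[
\|P(\ph_1)\Pi v_1-P(\ph_2)\Pi v_2\|\le c\|\ph_1-\ph_2\|_4\|\Pi v_1\|_4+c\|v_1-v_2\|_V
\]
and $\|\Pi v_1\|_4\le cL$. By Lemma~\ref{Lpic}(a), problem \eqref{vec} with $\widetilde G$ in place of $G$ has a solution $y=(\mu,\ph,\sigma)\in\Y$.

\step{The a priori estimate}
In this step the constants do not depend on $K$ or $L$. Put
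\[
m(t):=1+\sup_{0\le s\le t}[y(s)] .
\]
This nondecreasing function is finite by Lemma~\ref{Lduh}, since $\widetilde G(y)\in C^0([0,T];H^3)$. Apply Lemma~\ref{Lmax} with $\gamma=B_K$ and $f=\mu-\pi(\ph)$. As $B_K(\ph_0)=B(\ph_0)$, we get
\[
\|B_K(\ph(t))\|_\infty\le c\,m(t).
\]
Since $P$ is bounded and $|\Pi v|\le|v|$ pointwise, it follows that $\|\widetilde G(y(t))\|\le c\,m(t)$. Lemma~\ref{Lduh} now yields
\[
m(t)^5\le c+c\int_0^tm(s)^5\,ds,
\]
so $m(T)\le c$ by Gronwall's lemma. Then \eqref{tri} bounds $y$ in $\Y$. Altogether,
\begin{equation}\label{apriori}
\|y\|_\Y+\sup_{[0,T]}\bigl(\|\sigma-\mu\|_V+\|\mu\|_\infty+\|\ph\|_\infty+\|B_K(\ph)\|_\infty\bigr)\le C_1,
\end{equation}
where $C_1>0$ is independent of $K$, $L$ and $u\in\UR$.

\step{Removal of the truncation}
Take $L=C_1$, so that $\Pi(\sigma-\mu)=\sigma-\mu$. Since $|F'(r)|\le|B(r)|+c(1+|r|)$, assumption (H4) shows that $|r|+|B(r)|\to\infty$ as $r\to r_\pm$. We may therefore choose $K$ with $|k_\pm|+|B(k_\pm)|>C_1$. Then $|r|+|B_K(r)|>C_1$ for all $r\notin K$, and \eqref{apriori} forces $\ph\in K$ a.e. Hence $\widetilde G(y)=G(y)$. This proves (ii), and (i) apart from uniqueness.

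\step{Uniqueness}
Let $(\mu,\ph,\sigma)$ now be the difference of two strong solutions $(\mu_i,\ph_i,\sigma_i)$. We do not assume that they are separated, and we let $c$ depend on their norms in $\Y$. Put
\[
\Theta:=P(\ph_1)(\sigma_1-\mu_1)-P(\ph_2)(\sigma_2-\mu_2),\qquad\Lambda(t):=\int_0^t\|\Theta\|^2,
\]
and write $(1*v)(t):=\int_0^tv$. By H\"older's inequality, and by \eqref{heat} applied to the difference of the equations \eqref{s3},
\begin{equation}\label{theta}
\|\Theta\|\le c(\|\mu\|+\|\ph\|_V+\|\sigma\|),\qquad\|1*\Theta\|^2+\|\sigma\|^2\le c\Lambda .
\end{equation}
Integrating \eqref{s1} in time gives $\alpha\mu+\ph-\Delta(1*\mu)=1*\Theta$. We test this by $\mu$, test the difference of the equations \eqref{s2} by $\ph$, and add. The products $\mu\ph$ cancel and $B$ is monotone, so
\begin{align*}
&\frac\beta2\|\ph(t)\|^2+\frac12\|\nabla(1*\mu)(t)\|^2+\int_0^t\bigl(\alpha\|\mu\|^2+\|\nabla\ph\|^2\bigr)\\
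&\qquad\le\int_0^t\bigl(c\|\ph\|^2+\|1*\Theta\|\,\|\mu\|\bigr).
\end{align*}
Young's inequality and the second bound in \eqref{theta} lead to
\[
\Psi(t):=\|\ph(t)\|^2+\int_0^t\bigl(\|\mu\|^2+\|\ph\|_V^2+\|\sigma\|^2\bigr)\le c\int_0^t\bigl(\|\ph\|^2+\Lambda\bigr).
\]
The first bound in \eqref{theta} gives $\Lambda\le c\Psi$. Hence $\Psi=0$ by Gronwall's lemma.

\step{Further regularity}
By (i) and (ii), $\beta\dt\ph-\Delta\ph=\mu-F'(\ph)$ is bounded in $H^1(0,T;H)$. If $\ph_0\in W$, the estimate in (iii) is therefore \eqref{heat2}. In any case, \eqref{heat2} shows that $\ph-e^{t\Delta/\beta}\ph_0$ is continuous on $\overline Q$. So is $e^{t\Delta/\beta}\ph_0$ when $\ph_0\in C^0(\overline\Omega)$, by the density of $W$ in $C^0(\overline\Omega)$ and the first bound in \eqref{semi}.
\end{proof}

We record what separation implies for $G$. On the convex set $\R\times K\times\R$, the function $G$ is of class $C^2$ and affine in $(\mu,\sigma)$, so $|DG(\xi)|+|D^2G(\xi)|\le c(1+|\xi|)$. Let $y,\bar y\in\cS(\UR)$. These states are uniformly bounded in $C^0([0,T];V^3)$. Taylor's formula, the inequality $\|f_1f_2f_3\|\le\|f_1\|_6\|f_2\|_6\|f_3\|_6$ and the embedding $V\subset L^6(\Omega)$ give, at every time,
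\begin{gather}
\|G(y)-G(\bar y)\|\le c\|y-\bar y\|_V,\qquad\|DG(\bar y)z\|\le c\|z\|_V\quad(z\in V^3),\label{G1}\\
\|G(y)-G(\bar y)-DG(\bar y)(y-\bar y)\|\le c\|y-\bar y\|_V^2 .\label{G2}
\end{gather}

\begin{proof}[Proof of Theorem~\ref{Tlip}]
The difference $z=\cS(u_1)-\cS(u_2)$ vanishes at $t=0$. By \eqref{vec} and \eqref{G1}, $\|A\dt z-\Delta z\|\le c\|z\|_V+\|u_1-u_2\|$. Apply Lemma~\ref{Lpic}(b).
\end{proof}

\section{The control problem}\label{Scontrol}

\subsection{Existence of optimal control}

\begin{proof}[Proof of Theorem~\ref{Tex}]
Take a minimizing sequence $u_n\in\Uad$ and put $y_n=\cS(u_n)$. The set $\Uad$ is bounded, closed and convex in $L^2(Q)$, and $y_n$ is bounded in $\Y$. Along a subsequence, $u_n\rightharpoonup\bar u\in\Uad$ in $L^2(Q)$ and $y_n\rightharpoonup\bar y$ in $H^1(0,T;H^3)\cap L^2(0,T;W^3)$, a space that embeds in $C^0([0,T];V^3)$. By Rellich's theorem in $H^1(Q)$, we may also assume that $y_n\to\bar y$ a.e. Thus $\bar\ph\in K$, and $G(y_n)\to G(\bar y)$ a.e. Being bounded in $L^2(Q)^3$, the sequence $G(y_n)$ converges weakly there to the same limit. Passing to the limit in \eqref{vec} gives $\bar y=\cS(\bar u)$. Finally, $\J$ is convex and continuous in $(y,u)$, hence weakly lower semicontinuous, and so $\bar u$ is optimal.
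\end{proof}

\subsection{The linearized problem}

For $\bar u\in\UR$ and $\bar y=\cS(\bar u)$, put
\[
M:=DG(\bar y)=\begin{pmatrix}
P(\bar\ph)&-P'(\bar\ph)(\bar\sigma-\bar\mu)&-P(\bar\ph)\\
-1&F''(\bar\ph)&0\\
-P(\bar\ph)&P'(\bar\ph)(\bar\sigma-\bar\mu)&P(\bar\ph)
\end{pmatrix}.
\]

\begin{proof}[Proof of Theorem~\ref{Tlin}]
For $z=(\eta,\vartheta,\rho)$, system \eqref{lin} is
\begin{equation}\label{linv}
A\dt z-\Delta z+Mz=he_3,\qquad z(0)=0 .
\end{equation}
By \eqref{G1}, Lemma~\ref{Lpic}(a) applies with $N(z)=he_3-Mz$. Part (b), with $k=\|h\|$, gives the estimate.
\end{proof}

\subsection{Fr\'echet differentiability of the control-to-state mapping}

\begin{proof}[Proof of Theorem~\ref{Tfre}]
The map $h\mapsto z$ defined by \eqref{linv} is linear and bounded. If $\bar u+h\in\UR$, put $y=\cS(\bar u+h)$ and $\zeta=y-\bar y-z$. Then $\zeta(0)=0$ and
\[
A\dt\zeta-\Delta\zeta=-M\zeta-\bigl(G(y)-G(\bar y)-M(y-\bar y)\bigr).
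\]
By \eqref{G1}, \eqref{G2} and Theorem~\ref{Tlip}, the norm in $H^3$ of the right-hand side is at most $c\|\zeta\|_V+c\|h\|_{L^2(Q)}^2$. Lemma~\ref{Lpic}(b) gives $\|\zeta\|_\Y\le c\|h\|_{L^2(Q)}^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
The controls $\bar u+s(v-\bar u)$, $0\le s\le1$, are admissible, and their cost is smallest at $s=0$. By the chain rule, its right derivative at $s=0$ is the left-hand side of \eqref{first}.
\end{proof}

\subsection{Adjoint problem}

\begin{proof}[Proof of Theorem~\ref{Tadj}]
In terms of $w:=(p,-q,r)$, system \eqref{adj} reads, row by row,
\begin{equation}\label{adjv}
-A^\top\dt w-\Delta w+M^\top w=j_Q,\qquad A^\top w(T)=j_\Omega,
\end{equation}
where
\begin{align*}
j_Q&:=\bigl(0,\ b_1(\bar\ph-\ph_Q),\ b_3(\bar\sigma-\sigma_Q)\bigr)\in L^2(Q)^3,\\
j_\Omega&:=\bigl(0,\ b_2(\bar\ph(T)-\ph_\Omega),\ b_4(\bar\sigma(T)-\sigma_\Omega)\bigr)\in V^3 .
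\end{align*}
The entries of $M$ lie in $L^\infty(0,T;L^6(\Omega))$, so $\|M^\top w\|\le c\|w\|_V$. After the substitution $t\mapsto T-t$, Lemma~\ref{Lpic}(a) applies with $A_*=A^\top$ and $z_0=(A^\top)^{-1}j_\Omega$.
\end{proof}

\subsection{Final necessary condition}

\begin{proof}[Proof of Theorem~\ref{Tnec}]
Let $z$ solve \eqref{linv} with $h=v-\bar u$. We multiply \eqref{linv} by $w$ and integrate by parts, as we may since $z,w\in\Y$. By \eqref{adjv},
\begin{align*}
\int_Qr(v-\bar u)&=\int_Qz\cdot\bigl(-A^\top\dt w-\Delta w+M^\top w\bigr)+\int_\Omega z(T)\cdot A^\top w(T)\\
&=\int_Qz\cdot j_Q+\int_\Omega z(T)\cdot j_\Omega .
\end{align*}
The last line is the sum of the first four terms of \eqref{first}. Hence \eqref{first} is \eqref{nec}.
\end{proof}

\end{document}
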